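\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
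\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}
\title{Wave packet dynamics in photonic graphene with sharp domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie and Zhu proved that wave packets at a Dirac point of a smooth and smoothly modulated honeycomb medium follow a Dirac equation with a varying mass, with error $O(\ep^{1-\nu})$ for times $O(\ep^{-1})$. We justify this equation for all bounded measurable media and modulations. For a Lipschitz modulation the error is $O(\ep+\ep^2t)$ at all times. For modulations that jump across curves we find the optimal exponent of the error. Unless the quadratic correction to the Dirac cone vanishes, it equals $\min\{3/4,(1+\gamma)/2\}$, where $\gamma\in[0,1]$ measures the contact of straight lines with the Fermi set at the Dirac energy. In the remaining case it equals $(1+\gamma)/2$. The upper bounds need no assumption on the other bands, and the lower bounds hold when the perturbation couples to the relevant Bloch waves. An explicit smooth medium has exponent at most $2/3$.
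\end{abstract}
\end{frontmatter}

\section{Introduction}

We study the two dimensional wave equation
\begin{equation}\label{wave}
\partial_t^2\psi-\nabla\cdot\big(W_\ep(x)\nabla\psi\big)=0,\qquad W_\ep(x)=A(x)+\ep\kappa(\ep x)B(x).
\end{equation}
Here $A$ is a honeycomb material weight, $B$ is a periodic perturbation, $\kappa$ is a real modulation and $\ep>0$ is small. We are mainly interested in two crystals $A\pm\ep B$ joined along a curve. Then $\kappa=\pm1$ is discontinuous, and the curve is called a sharp domain wall.

Let $(K,E_D)$ be a Dirac point of $\cL=-\nabla\cdot A\nabla$ with Bloch modes $\Phi_1,\Phi_2$, and put $\omega=\sqrt{E_D}$. Given an envelope $\alpha_0=(\alpha_{10},\alpha_{20})^T$, we impose
\begin{equation}\label{ini}
\psi(x,0)=\ep\,\alpha_{j0}(\ep x)\Phi_j(x),\qquad \partial_t\psi(x,0)=i\omega\psi(x,0),
\end{equation}
with summation over $j=1,2$. The error $\eta$ is defined by
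\begin{equation}\label{ansatz}
\psi(x,t)=e^{i\omega t}\ep\,\alpha_j(\ep x,\ep t)\Phi_j(x)+\eta(x,t),
\end{equation}
where $\alpha(X,T)$ solves the Dirac equation
\begin{equation}\label{dirac}
i\partial_T\alpha+\cD\alpha=0,\quad \alpha|_{T=0}=\alpha_0,\qquad
\cD=\frac1{2\omega}\Big(-iv_F(\sigma_1\partial_{X_1}-\sigma_2\partial_{X_2})+\kappa(X)M\Big).
\end{equation}
The constant $v_F$ and the Hermitian matrix $M$ are defined in Section 2. Xie and Zhu \cite[Theorem 4.1]{XZ} proved that
\begin{equation}\label{old}
\sup_{0\le t\le\rho/\ep}\|\eta(t)\|_{H^s}\le C\ep^{1-\nu}\qquad(s\ge0,\ \rho>0,\ 0<\nu<1)
\end{equation}
for Schwartz data. They assumed that $A$, $B$ and $\kappa$ are smooth and that $B=b(x)\sigma_2$, which makes the perturbation a first order operator.

Theorem \ref{main} removes these assumptions. The error tends to zero in $H^1$ whenever $A$, $B$ and $\kappa$ are bounded and measurable. It is $O(\ep+\ep^2t)$ for all $t\ge0$ if $\kappa$ is Lipschitz, and this holds in every $H^s$ in the smooth case. Thus \eqref{old} is true with $\nu=0$, and the approximation lasts for $t=o(\ep^{-2})$.

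Our principal result concerns sharp walls. For $t\le\rho/\ep$ we prove
\begin{equation}\label{new}
\|\eta(t)\|_{H^1}\le C\big(\ep^{3/4}+\ell_\ep\,\ep^{(1+\gamma)/2}\big).
\end{equation}
The number $\gamma\in[0,1]$ depends on the bands near the Fermi set, which consists of all quasimomenta at which $E_D$ is a Bloch eigenvalue. If the Fermi set is regular (Definition \ref{regular}), then $\ell_\ep=1$ and $\gamma=1/m$, where $m$ is its largest order of contact with a straight line. Otherwise $\ell_\ep=|\log\ep|^{1/2}$. Theorem \ref{sharp} shows that both powers of $\ep$ in \eqref{new} are optimal.

The two terms have different origins. A smooth packet placed on a wall emits Dirac waves of frequency $\lambda$ and size $\lambda^{-3/2}$, and the Dirac equation gives them a wrong phase once $\lambda$ exceeds $\ep^{-1/2}$. The wall also scatters the packet into the other Bloch waves of energy $E_D$, most strongly into those that travel along it.

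The rigorous theory of Dirac wave packets begins with Fefferman and Weinstein \cite{FW}. Dirac points of $\cL$ were constructed in \cite{LWZ} for smooth weights and in \cite{CW} for piecewise constant ones. Among the works that followed \cite{XZ}, the closest is that of Zhang, Miao and Zhu \cite{ZMZ}. They obtain the error $O(\ep)$ for $t\le\rho/\ep$ in smoothly strained honeycomb media, where the perturbation has second order. Bal, Cazeaux, Massatt and Quinn \cite{B1,B2} obtain long time approximations of any order for tight-binding models with smooth symbols. Ammari, Fu and Li \cite{AFL} treat threefold Dirac points of measurable media without modulation. For straight walls there are spectral results: Drouot and Weinstein \cite{DW} expand the resolvent for a smooth wall, and Li, Lin, Qiu and Zhang \cite{LLQZ} construct modes of a sharp interface. Our estimate for smooth $\kappa$ has the form that these works suggest. We know of no earlier justification of \eqref{dirac} with a discontinuous mass.

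The proof compares two resolvents and then passes to the evolutions by a Trotter--Kato identity \cite[Chapter IX]{Kato}. We use a frequency cutoff as Birman and Suslina \cite{BS} do in homogenization. The wall is controlled by a weighted Fourier restriction estimate, derived from Fourier decay in the manner of Mattila \cite{Mat}. The decay comes from o-minimal monotonicity, an idea used for oscillatory integrals in \cite{BGZZ}. A related bound by the longest line section, for uniformly convex curves and semialgebraic weights, is proved in \cite{HWZ}. The second of our lower bounds adapts Knapp's example.

Section 2 collects the spectral preliminaries and defines $\gamma$. Section 3 treats the Dirac equation with a discontinuous mass. In Section 4 we state the two theorems and deduce the upper bounds from a resolvent estimate, which is proved in Section 5. Section 6 proves the lower bounds. The appendices treat a cone without quadratic correction and an example with $\gamma\le1/3$.

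We use the following notation.
\begin{enumerate}
\item $\|\cdot\|$ is the norm of $L^2(\br^2)$. Inner products are antilinear in the first argument, and $\hat f(\xi)=\int e^{-i\xi\cdot X}f\,dX$.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\disc(X,R)$ is the open disc of center $X$ and radius $R$.
\item $C$ and $c$ are positive constants independent of $\ep$ and $t$. We write $a\approx b$ if $ca\le b\le Ca$.
\item $\cL_\ep=-\nabla\cdot W_\ep\nabla$ is defined by its quadratic form on $H^1$. The solution of \eqref{wave}, \eqref{ini} is
\begin{equation}\label{solution}
\psi(t)=\big(\cos(t\cL_\ep^{1/2})+i\omega\cL_\ep^{-1/2}\sin(t\cL_\ep^{1/2})\big)\psi(0).
\end{equation}
\end{enumerate}

\section{Preliminaries}

\subsection{Floquet--Bloch theory}

Let $\Lambda$ be the triangular lattice of unit spacing and $\Omega$ its fundamental rhombus, of diameter $\sqrt3$. Let $\Lambda^*$ be the dual lattice, $K$ a vertex of its Brillouin hexagon, and $\Omega^*$ a closed fundamental parallelogram of $\Lambda^*$ with $K$ in its interior. Inner products of periodic functions are averages over $\Omega$.

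Let $A$ be a $\Lambda$-periodic, bounded, measurable, Hermitian and uniformly positive $2\times2$ matrix. The operators
\[
\cL(k)=-(\nabla+ik)\cdot A(\nabla+ik):H^1_\per\to H^{-1}_\per
\]
have eigenvalues $E_1(k)\le E_2(k)\le\cdots$, which are Lipschitz and $\Lambda^*$-periodic. If $\cL(k)\phi=E\phi$, we call $e^{ik\cdot x}\phi$ a Bloch wave of energy $E$. The Bloch decomposition reads
\begin{equation}\label{bloch}
u=\int_{\Omega^*}e^{ik\cdot x}\tilde u(k)\,dk,\qquad \|u\|_{H^s}^2\approx\int_{\Omega^*}\|\tilde u(k)\|_{H^s_\per}^2dk\quad(s=0,\pm1),
\end{equation}
and $\cL$ acts on $\tilde u(k)$ as $\cL(k)$. A $\Lambda^*$-periodic function $\mu(k)=\sum_{v\in\Lambda}\mu_ve^{-ik\cdot v}$ acts by multiplication on $\tilde u(k)$. We denote this operator by $\mu$ too, so that $\mu u=\sum_v\mu_vu(\cdot-v)$.

We use analytic perturbation theory \cite[Chapter VII]{Kato} in the following form. Near any $k_0$, the spectral projection of an isolated finite group of eigenvalues is real analytic as an operator $H^{-1}_\per\to H^1_\per$. Its range has a real analytic orthonormal basis, in which $\cL(k)$ is a real analytic Hermitian matrix.

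\subsection{Material weights and Dirac points}

\begin{definition}\label{dp}
The pair $(K,E_D)$ is a Dirac point if $E_D>0$ is an eigenvalue of $\cL(K)$ of multiplicity two, with an orthonormal eigenbasis $\phi_1,\phi_2$ such that, for some $v_F>0$,
\begin{equation}\label{cone}
\big\langle\phi_i,(\cL(K+p)-E_D)\phi_j\big\rangle=v_F(p_1\sigma_1-p_2\sigma_2)_{ij}+O(|p|^2).
\end{equation}
\end{definition}

The Dirac points of honeycomb weights have this property; see \cite{LWZ} and \cite[Section 2.2]{XZ}. We make no other use of the honeycomb symmetry.

\begin{assum}\label{ass}
The weight $A$ is as above and has a Dirac point $(K,E_D)$. The matrix $B$ is $\Lambda$-periodic, bounded, measurable and Hermitian. The function $\kappa$ belongs to $L^\infty(\br^2;\br)$.
\end{assum}

We take $\ep$ so small that $W_\ep\ge A/2$, and we set
\[
\Phi_j=e^{iK\cdot x}\phi_j,\qquad M_{ij}=\frac1{|\Omega|}\int_\Omega\overline{\nabla\Phi_i}\cdot B\nabla\Phi_j\,dx .
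\]
In the setting of \cite{XZ} one has $M=\vartheta_\sharp\sigma_3$, and \eqref{dirac} is the equation derived there. Assumption \ref{ass} also admits the parity breaking perturbations, with $B$ scalar and odd, that are excluded in \cite{XZ}.

By Meyers' theorem, which holds for elliptic systems and hence for complex coefficients \cite[Chapter V]{Gia}, $\Phi_j\in W^{1,s_0}_{\rm loc}$ for some $s_0>2$. Sobolev embedding then gives
\begin{equation}\label{mult}
\|f\Phi_j\|_{H^1(\Omega+v)}\le C\|f\|_{H^1(\Omega+v)}\qquad(v\in\Lambda).
\end{equation}
Put $e(p)=2^{-1/2}\big((p_1+ip_2)/|p|,\,1\big)^T$. Then $e(\pm p)$ are the eigenvectors of $p_1\sigma_1-p_2\sigma_2$ for the eigenvalues $\pm|p|$.

\begin{proposition}\label{local}
There are $p_0>0$ and a continuous real function $q$ on the unit circle with the following properties. The disc $\disc(K,3p_0)$ lies in $\Omega^*\setminus\Lambda^*$. For $0<|p|\le3p_0$, two eigenvalues $E_\pm$ of $\cL(K+p)$ satisfy $|E_\pm-E_D|\approx|p|$, and the others stay at distance at least $c$ from $E_D$. With suitable normalized eigenfunctions $\phi_\pm(p)$,
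\begin{equation}\label{expand}
\begin{split}
\sqrt{E_\pm(K+p)}&=\omega\pm\frac{v_F}{2\omega}|p|+q(\pm p/|p|)\,|p|^2+O(|p|^3),\\
\phi_\pm(p)&=e_j(\pm p)\phi_j+O_{H^1_\per}(|p|).
\end{split}
\end{equation}
Moreover, for $0<r\le1$,
\begin{equation}\label{fibre}
\big\|(\cL(K+p)-E_D-ir)^{-1}f\big\|_{H^1_\per}\le C\Big(\|f\|_{H^{-1}_\per}+\frac{\max_j|\langle\phi_j,f\rangle|}{|p|+r}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cone}, the reduced $2\times2$ matrix is $E_D+v_F(p_1\sigma_1-p_2\sigma_2)+h_2(p)+O(|p|^3)$, with $h_2$ quadratic. The linear term has the gap $2v_F|p|$. Hence the eigenvalues are $E_D\pm v_F|p|+e(\pm p)^*h_2(p)e(\pm p)+O(|p|^3)$, and the eigenvectors are $e(\pm p)+O(|p|)$. This gives \eqref{expand}. The spectral projection $P(p)$ of the pair satisfies
\[
\|P(p)f\|_{H^1_\per}\le C\max_j|\langle\phi_j,f\rangle|+C|p|\,\|f\|_{H^{-1}_\per}.
\]
The resolvent is $O((|p|+r)^{-1})$ on the range of $P(p)$, and it is bounded from $H^{-1}_\per$ to $H^1_\per$ on the kernel. This gives \eqref{fibre}.
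\end{proof}

\subsection{The Fermi set}

Define
\[
d(k)=\min\big\{1,\ \min_b|E_b(k)-E_D|\big\},\qquad \Sigma_r=\{k\in\br^2:d(k)\le r\}.
\]
The function $d$ is Lipschitz, and $\Sigma_0$ is the Fermi set. Let $\mathfrak m(r)$ be the supremum, over all straight lines, of the length of the intersection of the line with $\Sigma_r\cap\Omega^*$.

\begin{proposition}\label{fermi}
There is a rational number $\gamma\in[0,1]$ such that $\mathfrak m(r)\approx r^\gamma$ for $0<r\le4$. For such $r$, the set $\Sigma_r$ contains a segment of length $cr^\gamma$, and
\begin{equation}\label{decay}
\Big|\int_{\Sigma_r\cap\Omega^*}e^{ik\cdot x}dk\Big|\le\frac{Cr^\gamma}{1+|x|}\qquad(x\in\br^2).
\end{equation}
\end{proposition}

\begin{proof}
The globally subanalytic sets form a polynomially bounded o-minimal structure \cite{DM}. In particular, this class of sets is closed under first order definitions, and it has the following properties.
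\begin{itemize}
\item In a globally subanalytic family of subsets of $\br$, the number of connected components is bounded.
\item In a globally subanalytic family of functions on $\br$, the number of intervals of monotonicity is bounded.
\item A positive globally subanalytic function on $(0,1)$ is asymptotic at $0$ to $cr^\gamma$ for some $\gamma\in\mathbb Q$.
\end{itemize}
Locally, $d$ is a semialgebraic function of the entries of a real analytic matrix. Hence $d|_{\Omega^*}$ is globally subanalytic. For a unit vector $n$, the section $\Sigma_r\cap\Omega^*\cap\{k\cdot n=s\}$ therefore consists of boundedly many intervals. Its length $g_{n,r}(s)$ is a sum of differences of endpoints, so it is globally subanalytic in $(n,r,s)$, and so is $\mathfrak m$. Since $K\in\Sigma_0$, we have $cr\le\mathfrak m(r)\le C$. The first two assertions follow.

For $x=|x|n$, the integral in \eqref{decay} equals $\int g_{n,r}(s)e^{is|x|}ds$. The function $g_{n,r}$ has bounded support and boundedly many intervals of monotonicity. Its integral and its total variation are thus at most $C\mathfrak m(r)$, which gives \eqref{decay}.
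\end{proof}

\begin{definition}\label{regular}
The Fermi set is regular if $\Sigma_0/\Lambda^*$ is a finite disjoint union of points and closed embedded real analytic curves, and $d(k)\ge c\dist(k,\Sigma_0)$. We put $\ell_\ep=1$ in this case, and $\ell_\ep=|\log\ep|^{1/2}$ otherwise.
\end{definition}

For a regular Fermi set, let $m=1$ if there are no curves. Otherwise let $m\in\{2,3,\dots,\infty\}$ be the largest order of contact of a curve with a straight line. Then $\gamma=1/m$. This is clear for $m=1$ and $m=\infty$. In the other cases a tangent line of order $m$ gives $\mathfrak m(r)\ge cr^{1/m}$. Conversely, near a curve, the signed distance to it has along every line a derivative of order between $1$ and $m$ that is bounded away from zero. So its sublevel sets on the line have length $O(r^{1/m})$.

\section{Dirac equation with a discontinuous mass}

Let $\cD_0$ be the operator $\cD$ with $\kappa=0$. As a bounded perturbation of $\cD_0$, the operator $\cD$ is self-adjoint on $H^1(\br^2;\mathbb C^2)$, and its graph norm is equivalent to the $H^1$ norm. Thus
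\begin{equation}\label{cons}
\alpha(T)=e^{iT\cD}\alpha_0,\qquad \|\alpha(T)\|_{H^1}\le C\|\alpha_0\|_{H^1}\quad(T\in\br).
\end{equation}
If $\kappa$ is Lipschitz, then $H^2\subset\Dom(\cD^2)$. This inclusion fails in general when $\kappa$ jumps, and we now measure by how much. Let $\osc_h\kappa(X)$ be the essential supremum minus the essential infimum of $\kappa$ on $\disc(X,h)$.

\begin{definition}
The space $\cW$ of wall modulations is the Banach space of real functions with finite norm
\[
\|\kappa\|_\cW=\|\kappa\|_{L^\infty}+\sup_{X\in\br^2,\ h>0,\ 0<R\le1}\ \frac1{hR}\int_{\disc(X,R)}\osc_h\kappa .
\]
\end{definition}

Suppose that $\kappa$ is bounded and has a bounded gradient off a closed set $\Gamma$. If the $h$-neighborhood of $\Gamma$ meets each disc of radius $R\le1$ in area at most $ChR$, then $\kappa\in\cW$. This covers curved walls, corners, junctions and periodic networks of walls.

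We call $w$ an \emph{$h$-layer} if $0\le w\le C$ and $\int_{\disc(X,R)}w\le ChR$ for all $X$ and all $R\le1$. For an $h$-layer,
\begin{equation}\label{trace}
\int w|\beta|^2\le Ch\|\beta\|\,\|\beta\|_{H^1}.
\end{equation}
Indeed, the Meyers--Ziemer inequality \cite{MZ} states that $\int|f|\,d\mu\le Ch\|\nabla f\|_{L^1}$ for $f\in C_c^1(\br^2)$, if $\mu(\disc(X,R))\le hR$ for all discs. Apply it to the restriction of $w\,dX$ to a unit square and to a cutoff of $|\beta|^2$, and sum over the squares.

Fix a real Schwartz function $\varphi$ with $\int\varphi=1$ and $\hat\varphi$ supported in $\disc(0,p_0)$. Put $\kappa^h=h^{-2}\varphi(\cdot/h)*\kappa$. Splitting the convolution into dyadic annuli, and using $\int\nabla\varphi=0$, we get
\begin{equation}\label{wh}
\big\||\kappa-\kappa^h|+h|\nabla\kappa^h|\big\|_{L^\infty(\disc(X,2h))}\le w_h(X):=C\sum_{j\ge0}4^{-j}\osc_{2^jh}\kappa(X).
\end{equation}
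If $\kappa\in\cW$, then $w_h$ is an $h$-layer. Let $P_\lambda=\one_{[-\lambda,\lambda]}(\cD)$.

\begin{proposition}\label{tail}
Let $\kappa\in\cW$, $\alpha_0\in H^2$ and $\lambda\ge1$. Then
\[
\|(1-P_\lambda)\alpha_0\|\le C\lambda^{-3/2}\|\alpha_0\|_{H^2},\qquad \|\cD^2P_\lambda\alpha_0\|\le C\lambda^{1/2}\|\alpha_0\|_{H^2}.
\]
\end{proposition}

\begin{proof}
Take $h=1/\lambda$ and write $\cD\alpha_0=f_1+f_2$ with $f_2=(2\omega)^{-1}(\kappa-\kappa^h)M\alpha_0$. By \eqref{trace} and \eqref{wh},
\[
\|\cD f_1\|\le C\|f_1\|_{H^1}\le C\lambda^{1/2}\|\alpha_0\|_{H^2},\qquad \|f_2\|\le C\lambda^{-1/2}\|\alpha_0\|_{H^1}.
\]
The two quantities in the statement are bounded by $\lambda^{-2}\|\cD f_1\|+\lambda^{-1}\|f_2\|$ and by $\|\cD f_1\|+\lambda\|f_2\|$, respectively.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $\eta$ be defined by \eqref{wave}--\eqref{dirac}, and let $\ep$ be sufficiently small. In {\rm(1)--(3)} assume that $\alpha_0\in H^2$.
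\begin{enumerate}
\item[\rm(1)] For every $\rho>0$, $\sup_{0\le t\le\rho/\ep}\|\eta(t)\|_{H^1}\to0$ as $\ep\to0$.
\item[\rm(2)] If $\kappa$ is Lipschitz, then for all $t\ge0$,
\begin{equation}\label{lip}
\|\eta(t)\|_{H^1}\le C(\ep+\ep^2t)\|\alpha_0\|_{H^2}.
\end{equation}
If $A$, $B$ and $\kappa$ are smooth with all derivatives bounded, then also $\|\eta(t)\|_{H^s}\le C_s(\ep+\ep^2t)\|\alpha_0\|_{H^s}$ for every even $s\ge4$.
\item[\rm(3)] If $\kappa\in\cW$, then for all $t\ge0$,
\begin{equation}\label{wall}
\|\eta(t)\|_{H^1}\le C\Big((\ep+\ep^2t)^{3/4}+\ell_\ep\,\ep^{(1+\gamma)/2}(1+\ep t)\Big)\|\alpha_0\|_{H^2}.
\end{equation}
The first term on the right can be omitted if $q\equiv0$.
\item[\rm(4)] If $\kappa\in\cW$ and $\alpha_0\in\Dom(\cD^2)$, then for all $t\ge0$,
\[
\|\nabla\eta(t)\|\le C\ell_\ep\,\ep^{(1+\gamma)/2}(1+\ep t)\|(1+\cD^2)\alpha_0\|.
\]
\end{enumerate}
In {\rm(3)} and {\rm(4)}, the constants and the range of $\ep$ depend only on $A$, $B$, the Dirac point and a bound for $\|\kappa\|_\cW$.
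\end{theorem}

\noindent\textbf{Remark:} Suppose that the Fermi set consists of Dirac points only. Then $\gamma=1$ and $\ell_\ep=1$, and the approximation holds for $t=o(\ep^{-2})$ even for sharp walls. Part (4) then restores the rate $\ep+\ep^2t$ for $\nabla\eta$. It applies to packets of edge states with bounded energy, and to smooth packets supported where $\kappa$ is smooth.
\medskip

To state the lower bounds, fix $\rho>0$ and a Schwartz function $\alpha_0$, and put
\[
\cE(\kappa,\ep)=\sup_{0\le t\le\rho/\ep}\|\eta(t)\|_{H^1}.
\]
Some condition on $B$ is needed, since the wall has no effect when $B=0$. We use the following one:
\begin{equation}\label{couple}
\begin{gathered}
\text{for every nonzero Bloch wave $\Psi$ of energy $E_D$,}\\
\overline{\nabla\Psi}\cdot B\nabla\Phi_j\not\equiv0\ \text{ for $j=1$ or $j=2$.}
\end{gathered}
\end{equation}
It holds if $A$ is smooth and $B\nabla\Phi_1$, $B\nabla\Phi_2$ are linearly independent on some open set. Indeed, a wave violating \eqref{couple} has zero gradient on this set. It vanishes there since $E_D\ne0$, and then vanishes everywhere by unique continuation \cite{Aro}.

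\begin{theorem}\label{sharp}
Let Assumption \ref{ass} hold. The following bounds hold for all sufficiently small $\ep$.
\begin{enumerate}
\item[\rm(1)] Let $\kappa=a\operatorname{sgn}((X-X_0)\cdot n)$, where $a\ne0$, $|n|=1$ and $q(n)\ne0$. If $e(n)^*M\alpha_0$ does not vanish identically on the wall, then $\cE(\kappa,\ep)\ge c\ep^{3/4}$.
\item[\rm(2)] Suppose that $\gamma<1$, that \eqref{couple} holds, and that the values of $\alpha_0$ span $\mathbb C^2$. Then for every $\kappa_0\in\cW$ and $a>0$,
\[
\sup_{\|\kappa-\kappa_0\|_\cW\le a}\cE(\kappa,\ep)\ge c\ep^{(1+\gamma)/2}.
\]
For each $\theta>(1+\gamma)/2$, the $\kappa$ with $\cE(\kappa,\ep)=O(\ep^\theta)$ form a meagre subset of $\cW$.
\item[\rm(3)] Suppose that $M\ne0$, that \eqref{couple} holds, and that the values of $\alpha_0$ span $\mathbb C^2$. Then
\[
c\ep^\theta\le\sup_{\|\kappa\|_\cW\le1}\cE(\kappa,\ep)\le C\ell_\ep\,\ep^\theta,\qquad
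\theta=\begin{cases}\min\{\frac34,\frac{1+\gamma}2\},&q\not\equiv0,\\[2pt] \frac{1+\gamma}2,&q\equiv0.\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} \ref{example} gives smooth $A$ and $B$ of the type considered in \cite{XZ} with $\theta\le2/3$. So the rate $\ep^{3/4}$ is not universal. We do not know whether the logarithm is needed for singular Fermi sets, and we do not claim that the growth in $t$ in \eqref{wall} is optimal.
\medskip

\emph{Proof of Theorem \ref{main}.}
Multiplying $A$ and $B$ by a constant and rescaling time, we may assume that $2\omega=1$. We keep this normalization up to the end of \ref{flat}. Define
\begin{gather*}
\cH=\ep^{-1}(\cL_\ep^{1/2}-\omega),\qquad \cQ_0=\ep^{-1}(\cL-E_D),\qquad \cV=-\nabla\cdot\kappa(\ep x)B\nabla,\\
\cQ=\ep^{-1}(\cL_\ep-E_D)=\cQ_0+\cV=\cH+\ep\cH^2 .
\end{gather*}
The operator $\cV:H^1\to H^{-1}$ is uniformly bounded. Since $\|(1+\cL_\ep)^{1/2}u\|\approx\|u\|_{H^1}$, so is $e^{iT\cH}:H^1\to H^1$.

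Let $S\beta(x)=\ep\beta(\ep x)$, and let $\Pi$ be the Fourier projection onto $|\ep\xi|\le p_0$. Put
\[
\cI\beta=(S\beta_j)\Phi_j,\qquad \cJ=\cI\,\Pi,\qquad \cU(T)=e^{iT\cH}\cJ-\cJ e^{iT\cD}.
\]
Then $\eta(t)=\psi(t)-e^{i\omega t}\cI\alpha(\ep t)$. By \eqref{mult}, $\|\cI\beta\|_{H^1}\le C(\|\beta\|+\ep\|\nabla\beta\|)$. Hence
\begin{equation}\label{IJ}
\|\cJ\beta\|_{H^1}+\|\cU(T)\beta\|_{H^1}\le C\|\beta\|,\qquad \|(\cI-\cJ)\beta\|_{H^1}\le C\ep^s\|\beta\|_{H^s}\quad(s=1,2).
\end{equation}
We say that $u$ has the \emph{profile} $f(\xi)$, a periodic function of $x$ that vanishes for $|\ep\xi|>2p_0$, if
\[
u=\frac{\ep}{4\pi^2}\int e^{i(K+\ep\xi)\cdot x}f(\xi)\,d\xi .
\]
By \eqref{bloch}, $\|u\|_{H^s}^2\approx\int\|f(\xi)\|^2_{H^s_\per}d\xi$ for $s=0,\pm1$, and $\cL$ acts on profiles as $\cL(K+\ep\xi)$. The profile of $\cJ\beta$ is $\widehat{\Pi\beta_j}(\xi)\phi_j$. In particular,
\begin{equation}\label{iso}
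\langle\cJ\beta',\cJ\beta\rangle=\langle\Pi\beta',\beta\rangle,\qquad \|\cQ_0\cJ\beta\|_{H^{-1}}\le C\|\nabla\beta\|.
\end{equation}

The first lemma reduces the problem to $\cU$.

\begin{lemma}\label{reduce}
The remainder $\zeta(t)=\eta(t)-e^{i\omega t}\cU(\ep t)\alpha_0$ satisfies
\[
\|\nabla\zeta(t)\|\le C\ep\|\alpha_0\|_{H^1},\qquad \|\zeta(t)\|\le C\ep\|\alpha_0\|_{H^1}+t\|(\cI-\cJ)\alpha_0\| .
\]
In particular, $\|\zeta(t)\|_{H^1}\le C(\ep+\ep^2t)\|\alpha_0\|_{H^2}$.
\end{lemma}

\begin{proof}
By \eqref{solution}, $\zeta$ is the sum of three terms. The first is $e^{i\omega t}(\cJ-\cI)\alpha(\ep t)$, and \eqref{cons} and \eqref{IJ} bound it. The second is the solution \eqref{solution} with $\psi(0)$ replaced by $f=(\cI-\cJ)\alpha_0$. Its norm is at most $(1+t)\|f\|$, and the norm of its gradient is at most $C\|f\|_{H^1}$. The third is
\[
-i\sin(t\cL_\ep^{1/2})(\omega+\cL_\ep^{1/2})^{-1}\cL_\ep^{-1/2}\,\ep\cQ\cJ\alpha_0 .
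\]
The Fourier transform of $\cQ_0\cJ\alpha_0$ vanishes on a fixed neighborhood of the origin, and $\cV$ has divergence form. So \eqref{iso} gives $\cQ\cJ\alpha_0=\nabla\cdot F$ with $\|F\|\le C\|\alpha_0\|_{H^1}$. By ellipticity, $\|\cL_\ep^{-1/2}\nabla\cdot F\|\le C\|F\|$. Hence the third term has $H^1$ norm at most $C\ep\|\alpha_0\|_{H^1}$.
\end{proof}

For $1\le\lambda\le1/\ep$, put
\[
Y_\lambda=\cJ-(\cH-i\lambda)^{-1}\cJ(\cD-i\lambda),\qquad \|\beta\|_\lambda=\|\beta\|+\lambda^{-1}\|\nabla\beta\| .
\]

\begin{lemma}\label{TK}
For $u\in\Dom(\cD^2)$ and $T\ge0$,
\[
\|\cU(T)u\|_{H^1}\le C\sup_{0\le T'\le T}\Big(\|Y_\lambda e^{iT'\cD}u\|_{H^1}+T\|Y_\lambda e^{iT'\cD}(\cD-i\lambda)u\|_{H^1}\Big).
\]
\end{lemma}

\begin{proof}
The operator $\cJ'=\cJ-Y_\lambda$ satisfies $(\cH-i\lambda)\cJ'=\cJ(\cD-i\lambda)$. Hence $\cH\cJ'-\cJ'\cD=Y_\lambda(\cD-i\lambda)$ on $\Dom(\cD^2)$. Differentiating $e^{i(T-T')\cH}\cJ'e^{iT'\cD}u$ in $T'$, we obtain
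\[
\cU(T)u=e^{iT\cH}Y_\lambda u-Y_\lambda e^{iT\cD}u+i\int_0^Te^{i(T-T')\cH}Y_\lambda e^{iT'\cD}(\cD-i\lambda)u\,dT' .\qedhere
\]
\end{proof}

The key estimate is the following one. It is proved in the next section.

\begin{proposition}\label{key}
Let $\beta\in H^1$ and $1\le\lambda\le1/\ep$. Then
\begin{equation}\label{Y}
\|Y_\lambda\beta\|_{H^1}\le C(\ep\lambda+\varrho_\lambda)\|\beta\|_\lambda,\qquad
\varrho_\lambda=\begin{cases}\ep,&\kappa\text{ Lipschitz},\\ \ell_\ep\lambda^{-1}(\ep\lambda)^{(1+\gamma)/2},&\kappa\in\cW.\end{cases}
\end{equation}
For any $\kappa\in L^\infty$, the operators $Y_1:H^1\to H^1$ are uniformly bounded and tend to zero strongly as $\ep\to0$.
\end{proposition}

By Lemma \ref{reduce}, it suffices to estimate $\cU(T)\alpha_0$ at $T=\ep t$.

For (1), let $u\in\Dom(\cD^2)$. The two orbits in Lemma \ref{TK} with $\lambda=1$ and $T=\rho$ are compact in $H^1$, so $Y_1\to0$ uniformly on them. Thus $\sup_{0\le T\le\rho}\|\cU(T)u\|_{H^1}\to0$. By density and \eqref{IJ}, this holds for all $u\in L^2$.

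Lemma \ref{TK} and \eqref{Y} with $\lambda=1$ give
\[
\|\cU(T)u\|_{H^1}\le C(1+T)(\ep+\varrho_1)\|(1+\cD^2)u\| .
\]
This proves \eqref{lip} and (4).

For (3), let $\|\alpha_0\|_{H^2}=1$. Put $u_1=P_1\alpha_0$ and $u_\lambda=(P_\lambda-P_{\lambda/2})\alpha_0$ for $\lambda=2,4,\dots$. On the range of $P_\lambda$ we have $\|\beta\|_\lambda\le C\|\beta\|$. Propositions \ref{tail} and \ref{key} and Lemma \ref{TK} therefore give
\begin{equation}\label{dyadic}
\begin{split}
\|\cU(T)u_\lambda\|_{H^1}&\le C(1+T)\lambda(\ep\lambda+\varrho_\lambda)\lambda^{-3/2}\\
&\le C(1+T)\big(\ep\lambda^{1/2}+\ell_\ep\ep^{(1+\gamma)/2}\lambda^{-1/2}\big).
\end{split}
\end{equation}
We sum over $\lambda\le\lambda_*=(\ep(1+T))^{-1/2}$. The rest of $\alpha_0$ has norm at most $C\lambda_*^{-3/2}$, also when the sum is empty, and we apply \eqref{IJ} to it. This proves \eqref{wall}. The improvement for $q\equiv0$ is proved in \ref{flat}.

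It remains to treat smooth coefficients and $s=2j+2\ge4$. By elliptic regularity, uniformly in $\ep$,
\[
\|\eta\|_{H^s}\le C\|\eta\|+C\|\cL_\ep^j(\cL_\ep-E_D)\eta\| .
\]
The Leibniz rule and $\cL\Phi_i=E_D\Phi_i$ give $\|(\cL_\ep-E_D)\cI\beta\|_{H^{2j}}\le C\ep\|\beta\|_{H^s}$. With \eqref{solution} and $j\ge1$, this yields $\|\cL_\ep^j(\cL_\ep-E_D)\psi(t)\|\le C\ep\|\alpha_0\|_{H^s}$. The same bound holds for $\cI\alpha(T)$ in place of $\psi(t)$, because $\|\alpha(T)\|_{H^s}$ is comparable to the conserved quantity $\|(1+\cD^2)^{s/2}\alpha(T)\|$. Now \eqref{lip} completes the proof. \hfill$\square$

\section{Proof of Proposition \ref{key}}

We begin with the estimate that sees the Fermi set.

\begin{lemma}\label{restrict}
Let $w$ take a constant value $w_v$ on each cell $\Omega+v$, and suppose that $w(\cdot/\ep)$ is an $\ep$-layer. Then, for $\ep\le r\le2$,
\begin{align}
\|\one_{\Sigma_r}\sqrt w\,G\|&\le C\ell_\ep\,r^{\gamma/2}\|G\|,\label{res}\\
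\|\sqrt w\,\nabla\cJ\beta\|^2&\le C\ep\|\beta\|\,\|\beta\|_{H^1}.\label{celltrace}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{mult}, the left side of \eqref{celltrace} is at most $C\int w(X/\ep)|\Pi\beta|^2dX+C\ep^2\|\nabla\Pi\beta\|^2$. We conclude by \eqref{trace} and $\ep\|\nabla\Pi\beta\|\le p_0\|\beta\|$.

The bound \eqref{res} is trivial if $\gamma=0$ or $r\ge c$, so let $\gamma>0$ and let $r$ be small. If $\mu\ge\one_{\Sigma_r}$ is smooth and $\Lambda^*$-periodic, Schur's test gives
\begin{equation}\label{schur}
\|\one_{\Sigma_r}\sqrt w\,G\|^2\le\langle\sqrt w\,G,\mu\sqrt w\,G\rangle\le\Big(\sup_{v}\sum_{v'}|\mu_{v-v'}|\,w_{v'}\Big)\|G\|^2 .
\end{equation}
The layer condition and $r\ge\ep$ imply
\begin{equation}\label{growth}
\sum_{|v'-v|\le R}w_{v'}\le CR(1+rR)\qquad(R\ge1).
\end{equation}
Take $0\le g\in C_c^\infty(\br^2)$ with $g(0)>0$ and $\int g=1$, and let $g_r=r^{-2}g(\cdot/r)$. Since $d$ is Lipschitz, $\mu=\one_{\Sigma_{2r}}*g_{cr}$ equals $1$ on $\Sigma_r$ when $c$ is small. By \eqref{decay},
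\[
|\mu_v|\le Cr^\gamma(1+|v|)^{-1}(1+r|v|)^{-3}.
\]
By \eqref{growth}, the sum in \eqref{schur} is at most $Cr^\gamma\sum_{j\ge0}(1+2^jr)^{-2}\le Cr^\gamma|\log\ep|$. This proves \eqref{res} when the Fermi set is not regular.

Now let the Fermi set be regular, so that $\gamma=1/m$ with $m<\infty$. Let $\mu^{(0)}$ be the counting measure on its isolated points and $\mu^{(1)}$ the arc length on its curves. If there are curves, then $m\ge2$, and van der Corput's lemma for curves of finite type \cite[Chapter VIII, Theorem 2]{Stein} gives $|\mu^{(1)}_v|\le C(1+|v|)^{-1/m}$. Since $\Sigma_r$ lies within distance $Cr$ of $\Sigma_0$, we may take $\mu=C_1(r^2\mu^{(0)}+r\mu^{(1)})*g_{C_2r}$ with large $C_2$ and $C_1$. The points and the curves then contribute to the sum in \eqref{schur} at most
\[
Cr^2\sum_{j\ge0}2^j(1+2^jr)^{-2}\le Cr\quad\text{and}\quad Cr\sum_{j\ge0}2^{j(1-1/m)}(1+2^jr)^{-2}\le Cr^{1/m}.\qedhere
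\]
\end{proof}

\subsection{Reduction to the periodic resolvent}

Let $\cR=(\cQ-i\lambda)^{-1}$ and $\cR_0=(\cQ_0-i\lambda)^{-1}$. By the spectral theorem, both have norm at most $C/\lambda$ from $H^{-1}$ to $H^1$. Since $\cR=(1-\cR\cV)\cR_0$,
\begin{equation}\label{RR0}
\|\cR f\|_{H^1}\le C\|\cR_0f\|_{H^1}.
\end{equation}
Next,
\[
Y_\lambda\beta=\cR(\cQ\cJ-\cJ\cD)\beta+\big(\cR-(\cH-i\lambda)^{-1}\big)\cJ(\cD-i\lambda)\beta .
\]
The difference of resolvents equals $-\ep\cH^2(\cH-i\lambda)^{-1}\cR$. As a function of $\cL_\ep$, its modulus is at most $\ep(1+\ep\cH)^{-1}=\ep(\omega+\cL_\ep^{1/2})^{-1}$. So its norm from $L^2$ to $H^1$ is $O(\ep)$, and
\begin{equation}\label{split}
\|Y_\lambda\beta\|_{H^1}\le C\ep\lambda\|\beta\|_\lambda+C\|\cR_0(\cQ_0\cJ-\cJ\cD_0)\beta\|_{H^1}+C\|\cR_0(\cV\cJ-\cJ\kappa M)\beta\|_{H^1}.
\end{equation}
By \eqref{fibre}, $\cR_0$ acts on a profile $f=f(\xi)$ with the bounds
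\begin{equation}\label{prof}
\|\cR_0f\|_{H^1_\per}\le C\Big(\ep\|f\|_{H^{-1}_\per}+\frac{\max_j|\langle\phi_j,f\rangle|}{|\xi|+\lambda}\Big)\le\frac{C\|f\|_{H^{-1}_\per}}{|\xi|+\lambda}.
\end{equation}
The profile $f$ of $(\cQ_0\cJ-\cJ\cD_0)\beta$ satisfies $\|f\|_{H^{-1}_\per}\le C|\xi||\hat\beta|$. By \eqref{cone}, it also satisfies $|\langle\phi_j,f\rangle|\le C\ep|\xi|^2|\hat\beta|$. Thus the second term in \eqref{split} is at most $C\ep\|\nabla\beta\|\le C\ep\lambda\|\beta\|_\lambda$.

\subsection{The mass term}

To finish the proof of \eqref{Y}, we show that
\begin{equation}\label{mass}
\|\cR_0(\cV\cJ-\cJ\kappa M)\beta\|_{H^1}\le C\varrho_\lambda\|\beta\|_\lambda .
\end{equation}
Note that $\varrho_\lambda\ge\ep$ in both cases. The Fourier transform of $g=\kappa^\ep\Pi\beta$ is supported in $|\ep\xi|\le2p_0$. We write $(\cV\cJ-\cJ\kappa M)\beta=Z_1+Z_2+Z_3+Z_4$, where
\begin{align*}
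Z_1&=-\nabla\cdot\big((Sg_j)B\nabla\Phi_j\big)-\cJ Mg,\\
Z_2&=-\nabla\cdot\big(\kappa^\ep(\ep x)\Phi_jB\nabla S\Pi\beta_j\big)-\cJ M\kappa^\ep(1-\Pi)\beta,\\
Z_3&=-\nabla\cdot F,\qquad F=(\kappa-\kappa^\ep)(\ep x)\,B\nabla\cJ\beta,\\
Z_4&=-\cJ M(\kappa-\kappa^\ep)\beta .
\end{align*}
The profile $f$ of $Z_1$ satisfies $\|f\|_{H^{-1}_\per}\le C|\hat g|$ and $|\langle\phi_j,f\rangle|\le C\ep|\xi||\hat g|$. For $|\ep\xi|\le p_0$ the second bound follows from the definition of $M$, and for $|\ep\xi|>p_0$ it follows from the first. So \eqref{prof} gives $\|\cR_0Z_1\|_{H^1}\le C\ep\|\beta\|$. Also $\|Z_2\|_{H^{-1}}\le C\ep\|\nabla\beta\|$, and hence $\|\cR_0Z_2\|_{H^1}\le C\ep\|\beta\|_\lambda$. These two estimates use only $\|\kappa\|_{L^\infty}$. For $Z_3$ and $Z_4$ we distinguish three cases.

\emph{Lipschitz modulations.} Here $|\kappa-\kappa^\ep|\le C\ep$, so $\|F\|+\|Z_4\|\le C\ep\|\beta\|$. This proves \eqref{mass}.

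\emph{Wall modulations.} Let $w_v$ be the essential supremum of $|\kappa-\kappa^\ep|(\ep x)$ on $\Omega+v$. By \eqref{wh}, Lemma \ref{restrict} applies to this $w$. We can write $F=\sqrt w\,G$ with $|G|\le C\sqrt w\,|\nabla\cJ\beta|$. Therefore
\begin{equation}\label{F}
\|\one_{\Sigma_r}F\|\le C\ell_\ep\,r^{\gamma/2}\big(\ep\|\beta\|\,\|\beta\|_{H^1}\big)^{1/2}\qquad(\ep\le r\le2).
\end{equation}
At quasimomentum $k$, the norm of $\cR_0:H^{-1}_\per\to H^1_\per$ is at most $C\ep/(d(k)+\ep\lambda)$. Summing over $r=2^j\ep\lambda\le2$ with $j\ge0$, we find
\[
\|\cR_0Z_3\|_{H^1}\le C\ep\sum_rr^{-1}\|\one_{\Sigma_r}F\|\le C\ep\,\ell_\ep(\ep\lambda)^{\gamma/2-1}(\ep\lambda)^{1/2}\|\beta\|_\lambda=C\varrho_\lambda\|\beta\|_\lambda .
\]
By \eqref{prof}, $\|\cR_0Z_4\|_{H^1}\le C\|(|\nabla|+\lambda)^{-1}((\kappa-\kappa^\ep)\beta)\|$. We estimate this norm by duality. If $\|f\|=1$ and $u=(|\nabla|+\lambda)^{-1}f$, then \eqref{trace} and \eqref{wh} give
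\[
\int|\kappa-\kappa^\ep||\beta||u|\le C\ep\lambda\|\beta\|_\lambda\|u\|_\lambda\le C\ep\|\beta\|_\lambda .
\]
This proves \eqref{mass}.

\emph{Bounded modulations.} We have $\|F\|+\|Z_4\|\le C\|\beta\|$, so $Y_1$ is uniformly bounded on $H^1$. For strong convergence it suffices to take $\beta\in C_c^\infty$. Since $\kappa^\ep\to\kappa$ in $L^s_{\rm loc}$ for every $s<\infty$, we have $\|Z_4\|\to0$. By \eqref{IJ},
\[
\|F\|^2\le C\int|\kappa-\kappa^\ep|^2|\beta|^2\sum_j|\nabla\Phi_j(X/\ep)|^2dX+O(\ep^2).
\]
This tends to zero by H\"older's inequality, because $\nabla\Phi_j(\cdot/\ep)$ is bounded in $L^{s_0}_{\rm loc}$ and $s_0>2$. Proposition \ref{key} is proved. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}

Let $\cP=i\partial_T+\ep\partial_T^2+\cQ$ and $\Theta\in C_c^\infty((0,\rho);H^1)$. We test \eqref{wave} against $e^{i\omega t}\Theta(\ep t)$. Since $\|e^{-i\omega t}\psi(t)-\cJ\alpha(\ep t)\|_{H^1}\le\cE(\kappa,\ep)+C\ep$, this gives
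\begin{equation}\label{test}
\Big|\int\langle\cP\Theta,\cJ\alpha\rangle\,dT\Big|\le\big(\cE(\kappa,\ep)+C\ep\big)\int\|\cP\Theta\|_{H^{-1}}dT .
\end{equation}
Below, $\delta$ and $\tau$ are small parameters, and $0\le\chi\in C_c^\infty(0,\tau)$ has $\int\chi=1$. In the estimates that serve to choose them, only the constants written $C_\chi$ depend on $\chi$, and no constant depends on $\delta$.

Let $\tJ\beta$ be the function with profile $\sum_\pm\big(e(\pm\xi)^*\widehat{\Pi\beta}(\xi)\big)\phi_\pm(\ep\xi)$. By \eqref{expand}, the profile $f$ of $(\tJ-\cJ)\beta$ satisfies
\begin{equation}\label{tJ}
\|f(\xi)\|_{H^1_\per}\le C\ep|\xi||\hat\beta(\xi)| .
\end{equation}

\subsection{Proof of part (1)}

Put $\lambda=N\ep^{-1/2}$, where $N$ is a large parameter. Write $\xi=\xi_1n+\xi_2n^\perp$, and let $f(s)=M\alpha_0(X_0+sn^\perp)$. Integration by parts in the normal direction gives
\[
e^{i\xi\cdot X_0}\,\widehat{\kappa M\alpha_0}(\xi)=\frac{2a}{i\xi_1}\hat f(\xi_2)+O(\xi_1^{-2}).
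\]
Fix $R$ such that $e(n)^*\hat f\not\equiv0$ on $[-R,R]$, and let $\Xi=\{\lambda\le\xi_1\le2\lambda,\ |\xi_2|\le R\}$. On $\Xi$ we have $\xi/|\xi|\to n$ as $\ep\to0$. Hence the $L^2(\Xi)$ norm of $|\xi|^{-1}e(\xi)^*\widehat{\kappa M\alpha_0}$ is at least $c\lambda^{-3/2}$. So there is $b$ with $\|b\|=1$, with $\hat b$ supported in $\Xi$ and parallel to $e(\xi)$, such that
\begin{equation}\label{b}
|\langle\cD_0^{-1}b,\kappa M\alpha_0\rangle|\ge c_0\lambda^{-3/2}.
\end{equation}
By \eqref{expand}, the Fourier multiplier
\[
z(\xi)=\ep^{-1}\big(E_+(K+\ep\xi)-(\omega+\ep v_F|\xi|)^2\big)=\ep q(\xi/|\xi|)|\xi|^2+O(\ep^2|\xi|^3)
\]
satisfies $|z|\approx N^2$ on $\Xi$ for small $\ep$. We choose $\Theta=\chi(T)\tJ z^{-1}e^{iT\cD_0}b$. Direct computation gives
\begin{equation}\label{PT}
\cP\Theta=\big(\chi\cJ+\chi G_0+\chi'G_1+\chi''G_2\big)e^{iT\cD_0}b,
\end{equation}
where
\[
G_0=\tJ-\cJ+\cV\tJ z^{-1},\qquad G_1=i\tJ(1+2\ep\cD_0)z^{-1},\qquad G_2=\ep\tJ z^{-1}.
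\]
On functions with Fourier support in $\Xi$, each $G_j:L^2\to H^{-1}$ has norm at most $CN^{-2}$ for small $\ep$. In particular, $\int\|\cP\Theta\|_{H^{-1}}dT\le C_\chi$.

Split $\alpha_0=u+u'$ with $u=P_{\delta\lambda}\alpha_0$. By Proposition \ref{tail},
\[
\|u\|+\|\cD u\|\le C,\qquad \|\cD^2u\|\le C(\delta\lambda)^{1/2},\qquad \|u'\|\le C(\delta\lambda)^{-3/2}.
\]
To estimate the contribution of $e^{iT\cD}u$ to the left side of \eqref{test}, we write $e^{iT\cD_0}b=-\partial_T^2e^{iT\cD_0}\cD_0^{-2}b$ in \eqref{PT} and integrate by parts twice. This contribution is at most
\[
(C+C_\chi N^{-2})\,\delta^{1/2}\lambda^{-3/2}+C_\chi\lambda^{-2}.
\]
By \eqref{iso} and the bound $\|e^{iT\cD}-e^{iT\cD_0}\|_{L^2\to L^2}\le CT$, the contribution of $e^{iT\cD}u'$ differs from $\langle b,u'\rangle$ by at most $(C\tau+C_\chi N^{-2})\|u'\|$. Finally, $\cD_0u=\cD u-\kappa M\alpha_0+\kappa Mu'$, so
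\[
\langle b,u'\rangle=\langle\cD_0^{-1}b,\kappa M\alpha_0\rangle+\langle b,\alpha_0\rangle-\langle\cD_0^{-1}b,\cD u\rangle-\langle\cD_0^{-1}b,\kappa Mu'\rangle .
\]
The last three terms are bounded by $C\lambda^{-2}$, by $C\lambda^{-2}\|\cD u\|_{H^1}\le C\delta^{1/2}\lambda^{-3/2}$, and by $C\lambda^{-1}\|u'\|$. Together with \eqref{b}, these bounds give
\[
\liminf_{\ep\to0}\lambda^{3/2}\Big|\int\langle\cP\Theta,\cJ\alpha\rangle\,dT\Big|\ge c_0-C\delta^{1/2}-(C\tau+C_\chi N^{-2})\delta^{-3/2}.
\]
We choose $\delta$, then $\tau$ and $\chi$, and then $N$, so that the right side exceeds $c_0/2$. Now \eqref{test} gives $\cE(\kappa,\ep)\ge c\lambda^{-3/2}-C\ep\ge c'\ep^{3/4}$.

\subsection{Proof of part (2)}

\emph{The test wave.} By Proposition \ref{fermi} and the Lipschitz continuity of $d$, the set $\Sigma_{C\ep}$ contains a rectangle
\[
\Delta=\{k_0+sn+s'n^\perp:\ |s|\le c_1\ep^\gamma,\ |s'|\le\ep\},\qquad 0<c_1\le\tfrac18,
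\]
where $k_0$ and the unit vector $n$ may depend on $\ep$. We have $d(K+p)\approx|p|$ for $|p|\le3p_0$, while $\Delta$ is connected and its diameter is much larger than $\ep$. Hence
\begin{equation}\label{disj}
\dist(\Delta,K+\Lambda^*)>2p_0 .
\end{equation}
Let $\Psi$ be a normalized Bloch wave of energy $E_D$. By \eqref{couple} and the spanning hypothesis, there are a point $X_*$ and a disc $O\subset\Omega$ such that
\[
\mathfrak c(\Psi)=\alpha_{j0}(X_*)\int_O\overline{\nabla\Psi}\cdot B\nabla\Phi_j\,dx\ne0 .
\]
The normalized Bloch waves with energy in a compact interval form a weakly compact subset of $H^1(\Omega)$. So there are $c_0>0$ and finitely many pairs $(X_*,O)$ with the following property for small $\ep$: every normalized Bloch wave with energy within $C\ep$ of $E_D$ has $|\mathfrak c(\Psi)|\ge c_0$ for one of these pairs.

Choose such a wave $\Psi_k$ measurably for $k\in\Delta$. One pair $(X_*,O)$ then works on a subset $\Delta'\subset\Delta$ of area $|\Delta'|\approx\ep^{1+\gamma}$. We adjust the phases so that $\mathfrak c(\Psi_k)\ge c_0$ on $\Delta'$. Let $v_*$ be a lattice point nearest to $X_*/\ep$, and put
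\[
h=|\Delta'|^{1/2}\approx\ep^{(1+\gamma)/2},\qquad u=h^{-1}\int_{\Delta'}e^{-ik\cdot v_*}\Psi_k\,dk .
\]
Then $\|u\|_{H^1}+\|\cQ_0u\|\le C$, and $\|u\|_{H^1(\Omega+v)}\le Ch$ for every $v\in\Lambda$.

Take $\Theta=\chi(T)u$ in \eqref{test}. By \eqref{disj}, $u$ and $\cQ_0u$ are orthogonal to the range of $\cJ$. Let $\beta^\kappa=\int\chi(T)\alpha(T)\,dT$, where $\alpha$ solves \eqref{dirac} with the modulation $\kappa$. For $\kappa$ in a bounded subset of $\cW$ we obtain
\begin{equation}\label{tk}
|\mathcal T(\kappa)|\le C_\chi\big(\cE(\kappa,\ep)+\ep\big),\qquad \mathcal T(\kappa):=\langle\nabla u,\kappa(\ep x)B\nabla\cJ\beta^\kappa\rangle .
\end{equation}

\emph{The perturbation.} Let $\mathcal N$ be the set of $v\in\Lambda$ with $|(v-v_*)\cdot n|\le2$ and $|(v-v_*)\cdot n^\perp|\le\delta/\ep$, where $\delta\le1/2$. Its cardinality is comparable to $\delta/\ep$. For $v\in\mathcal N$ and $k\in\Delta$ we have $|(k-k_0)\cdot(v-v_*)|\le1$. Therefore the numbers
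\[
z_v=\ep\alpha_{j0}(X_*)\int_{O+v}\overline{\nabla u}\cdot B\nabla\Phi_j\,dx=\frac\ep h\,e^{iK\cdot v}\int_{\Delta'}e^{-ik\cdot(v-v_*)}\mathfrak c(\Psi_k)\,dk
\]
satisfy $|z_v|\ge c\ep h$. Taking the signs of either their real or their imaginary parts, we find $s_v=\pm1$ with $|\sum_{\mathcal N}s_vz_v|\ge c\delta h$. Define a row of small inclusions by
\[
\kappa_*(\ep x)=\sum_{v\in\mathcal N}s_v\one_{O+v}(x).
\]
The jump set of $\kappa_*$ consists of circles of radius comparable to $\ep$ in a strip of width $C\ep$. Its $r$-neighborhood meets a disc of radius $R$ in area at most $CrR$. For $r\le\ep$ this follows by counting circles, and for $r>\ep$ by using the strip. Thus $\|\kappa_*\|_\cW\le C$. Fix $a'\in(0,1]$, independent of $\ep$, such that $\kappa_1=\kappa_0+a'\kappa_*$ satisfies $\|\kappa_1-\kappa_0\|_\cW\le a$.

\emph{The comparison.} With $\beta=\beta^{\kappa_1}-\beta^{\kappa_0}$,
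\begin{equation}\label{diff}
\mathcal T(\kappa_1)-\mathcal T(\kappa_0)=a'\langle\nabla u,\kappa_*(\ep x)B\nabla\cJ\beta^{\kappa_1}\rangle+\langle\nabla u,\kappa_0(\ep x)B\nabla\cJ\beta\rangle .
\end{equation}
Since $|\kappa_*|$ is an $\ep$-layer, Duhamel's formula and \eqref{trace} give $\|\beta\|\le C\ep^{1/2}$. Also $\|\beta\|_{H^1}\le C$. In the second inner product we may replace $\kappa_0$ by $\kappa_0-\kappa_0^\ep$, because of \eqref{disj}. Then \eqref{F} with $r=C\ep$ bounds it by $C\ell_\ep\ep^{1/4}h=o(h)$.

In the first inner product we make three replacements.
\begin{itemize}
\item We replace $\beta^{\kappa_1}$ by $\alpha_0$. Since $\|\beta^{\kappa_1}-\alpha_0\|\le C\tau$, the estimate \eqref{celltrace} with $w_v=\one_{\mathcal N}(v)$ bounds the change by $Ch(\delta/\ep)^{1/2}(\ep\tau)^{1/2}$.
\item We replace $\cJ\alpha_0$ by $\cI\alpha_0$. By \eqref{IJ}, the change is $O(\ep^2)$.
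\item We replace $\cI\alpha_0$ by $\ep\alpha_{j0}(X_*)\Phi_j$. For $v\in\mathcal N$ and $\ep\le\delta$, their difference has $H^1(\Omega+v)$ norm at most $C\ep\delta$. So the change is at most $C\delta^2h$.
\end{itemize}
What remains is $\sum s_vz_v$. Hence the modulus of \eqref{diff} is at least
\[
a'h\big(c\delta-C\delta^2-C(\delta\tau)^{1/2}\big)-o(h).
\]
We choose first $\delta$ and then $\tau$ small. By \eqref{tk}, $\max\{\cE(\kappa_0,\ep),\cE(\kappa_1,\ep)\}\ge ch-C\ep$. Since $\gamma<1$, this is the required bound.

For the last assertion, let $\mathcal F_N$, with $N$ a large integer, be the set of $\kappa\in\cW$ such that $\|\kappa\|_{L^\infty}\le N$ and $\cE(\kappa,\ep)\le N\ep^\theta$ for all $\ep\le N^{-2}$. Uniform convergence of $\kappa$ implies resolvent convergence of $\cL_\ep$ and $\cD$, and so convergence of $\eta(t)$ in $L^2$. By lower semicontinuity of the $H^1$ norm, $\mathcal F_N$ is closed. It has empty interior by the bound just proved. Thus $\bigcup_N\mathcal F_N$ is meagre.

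\subsection{Proof of part (3)}

The upper bound is Theorem \ref{main}(3). Suppose that $q\not\equiv0$, and choose $X_0$ with $M\alpha_0(X_0)\ne0$. The function $q$ is nonzero on an arc, and $e(n)$ is orthogonal to $M\alpha_0(X_0)$ for at most one $n$. So part (1), with $a$ small, gives the lower bound $c\ep^{3/4}$. If $\gamma<1$, part (2) gives the lower bound $c\ep^{(1+\gamma)/2}$.

For $\gamma=1$ we need the lower bound $c\ep$, and we take $\kappa=0$. Then $\eta(0)=0$, and $\partial_t\eta(0)=-i\ep\cI\cD_0\alpha_0$ has $H^{-1}$ norm at least $c\ep$. By \eqref{lip}, \eqref{IJ} and \eqref{iso},
\[
\partial_t^2\eta=-\cL\eta-(\partial_t^2+\cL)\big(e^{i\omega t}\cI\alpha(\ep t)\big)
\]
has $H^{-1}$ norm at most $C\ep$ for $t\le1$. Taylor's formula gives $\|\eta(t)\|_{H^{-1}}\ge c\ep$ at a small fixed time $t$. \hfill$\square$

\medskip
\noindent\textbf{Remark:} The growth in \eqref{lip} is attained already for $\kappa=0$, if $q\not\equiv0$. Let $\hat\alpha_0$ have compact support, with $q(\xi/|\xi|)\,e(\xi)^*\hat\alpha_0\not\equiv0$. By Lemma \ref{reduce} and \eqref{tJ}, $\|\eta(t)\|=\|(e^{iT\cH}\tJ-\tJ e^{iT\cD_0})\alpha_0\|+O(\ep)$ with $T=\ep t$. On the upper band the two phases differ by $\ep^2t\,(q|\xi|^2+O(\ep))$. Hence $\|\eta(t)\|\ge c\ep^2t-C\ep$ for $t\le c\ep^{-2}$.

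\appendix

\section{Dirac cones without quadratic correction}\label{flat}

Let $q\equiv0$ and $\kappa\in\cW$. We prove the last assertion of Theorem \ref{main}(3). By \eqref{tJ} and \eqref{cons}, replacing $\cJ$ by $\tJ$ changes $\cU(T)\alpha_0$ by at most $C\ep\|\alpha_0\|_{H^1}$ in $H^1$. Lemma \ref{TK} remains true after this replacement, with $Y_\lambda$ replaced by
\[
\widetilde Y_\lambda=(\cH-i\lambda)^{-1}Z,\qquad Z=\cH\tJ-\tJ\cD .
\]
We claim that
\begin{equation}\label{better}
\|\widetilde Y_\lambda P_\lambda\|_{L^2\to H^1}\le C(\ep^2\lambda^2+\varrho_\lambda)\qquad(1\le\lambda\le\ep^{-2/3}).
\end{equation}
On the range of $P_\lambda$ we have
\[
Z':=\cQ\tJ-\tJ(\cD+\ep\cD^2)=(1+\ep\cH)Z+\ep Z\cD .
\]
Since $1+\ep\cH\ge1/2$, we have $|(\cH-i\lambda)(1+\ep\cH)|\ge\frac12|\cQ-i\lambda|$. With \eqref{RR0}, this gives
\[
\|\widetilde Y_\lambda P_\lambda\|_{L^2\to H^1}\le C\|\cR_0Z'P_\lambda\|_{L^2\to H^1}+C\ep\lambda\|\widetilde Y_\lambda P_\lambda\|_{L^2\to H^1}.
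\]
The last term is finite and can be absorbed on the left. We split
\[
Z'=\big(\cQ_0\tJ-\tJ(\cD_0+\ep\cD_0^2)\big)+\big(\cV\tJ-\tJ\kappa M\big)-\ep\tJ\big(\cD_0\kappa M+\kappa M\cD\big).
\]
Each term is well defined, because $\tJ$ contains the cutoff $\Pi$. Let $\beta=P_\lambda\beta$ with $\|\beta\|=1$. We apply each term to $\beta$, then apply $\cR_0$, and estimate the $H^1$ norm.

For the first term, \eqref{expand} with $q\equiv0$ shows that the profile is $O(\ep^2|\xi|^3|\widehat{\Pi\beta}|)$. By \eqref{prof} and $\cD_0\beta=\cD\beta-\kappa M\beta$, it contributes at most
\[
C\ep^2\|\nabla\Pi\cD_0\beta\|\le C\ep^2\big(\|\nabla\cD\beta\|+\ep^{-1}\big)\le C(\ep^2\lambda^2+\ep).
\]
In the second term, replacing $\tJ$ by $\cJ$ costs $C\ep$, by \eqref{tJ}, \eqref{prof} and $\|\cR_0\|_{H^{-1}\to H^1}\le C/\lambda$. Then \eqref{mass} gives the bound $C\varrho_\lambda$. The third term contributes $C\ep$ by \eqref{prof}. This proves \eqref{better}.

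In \eqref{dyadic} we may now replace $\ep\lambda^{1/2}$ by $\ep^2\lambda^{3/2}$. We sum up to $\lambda_*=(\ep^2(1+T))^{-1/3}$. These terms and the rest of $\alpha_0$ contribute at most $C\ep(1+T)^{1/2}$, which is dominated by the second term of \eqref{wall}. \hfill$\square$

\section{A smooth honeycomb weight with $\gamma\le1/3$}\label{example}

Let $A(x)=\big(1+\delta\sum_Ge^{iG\cdot x}\big)I$, where $G$ runs over the six shortest nonzero vectors of $\Lambda^*$.

\begin{proposition}
For small $\delta>0$, the second and third bands of this weight meet at a Dirac point $(K,E_D)$ with $\gamma\le1/3$. There is a smooth, real, even, periodic function $b$ such that $B=b\sigma_2$ satisfies \eqref{couple} and $M\ne0$.
\end{proposition}

\begin{proof}
Let $E_0=|K|^2$, and let $K_1,K_2,K_3$ be the rotations of $K$ by multiples of $2\pi/3$. For $\delta=0$ the eigenvalues of $\cL(k)$ are $|k+G|^2$, $G\in\Lambda^*$. The value $E_0$ is triple at the vertices $\pm K+\Lambda^*$ and at most simple elsewhere. Since $A$ is real, it suffices to examine the vertex $K$.

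We reduce $\cL(K+p)$ to a $3\times3$ matrix $h(p,\delta)$, analytic near the origin, starting from the basis $e^{i(K_j-K)\cdot x}$. Let $\mathbb J$ be the matrix with all entries equal to $1$. Since $K_i\cdot K_j=-E_0/2$ for $i\ne j$,
\[
h(p,\delta)=E_0+\diag(2K_j\cdot p)-\tfrac12E_0\delta(\mathbb J-I)+O(|p|^2+\delta^2).
\]
At $p=0$ the two upper eigenvalues belong to the nontrivial characters of the rotation. The honeycomb symmetry makes them equal and gives the form \eqref{cone}; see \cite{LWZ}. Their common value is $E_D=E_0+E_0\delta/2+O(\delta^2)$. The compression of $\diag(2K_j\cdot p)$ to $\ker\mathbb J$ has eigenvalues $\pm|K||p|$, so $v_F\to|K|$ as $\delta\to0$. Thus $(K,E_D)$ is a Dirac point, and
\begin{equation}\label{model}
h(p,\delta)-E_D=\diag(2K_j\cdot p)-\tfrac12E_0\delta\,\mathbb J+O(|p|^2+\delta^2).
\end{equation}
We record three consequences for small $\delta$.

(i) \emph{For $0<|p|\le c\delta$, we have $E_2(K+p)<E_D<E_3(K+p)$.} The matrix $\delta^{-1}(h(\delta y,\delta)-E_D)$ is analytic in $(y,\delta)$ near the origin. At $y=0$ it has the double eigenvalue $0$ and a third one near $-3E_0/2$. So its upper eigenvalues are $\pm v_F|y|+O(|y|^2)$, uniformly in $\delta$.

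(ii) \emph{Off the vertices, $E_D$ is at most a simple eigenvalue.} Otherwise there is a sequence $\delta\to0$, $0\ne p\to0$, along which \eqref{model} has rank at most one. Let $(y,s)$ be a limit point of $(p,\delta)/(|p|+\delta)$. Then $\diag(2K_j\cdot y)-\frac12E_0s\,\mathbb J$ has rank at most one. If $s=0$, two of the numbers $K_j\cdot y$ vanish. If $s>0$, the nonprincipal $2\times2$ minors show that all three vanish. In both cases $y=0$. Hence $|p|=o(\delta)$ along a subsequence, which contradicts (i).

(iii) \emph{On the boundary of the Brillouin hexagon, $E_2<E_D$ except at the vertices.} Outside fixed neighborhoods of the vertices, this follows from the case $\delta=0$. Near $K$, an edge has the form $p=sK_j$ with $s>0$. The min-max principle on the two coordinates other than $j$ gives $E_2-E_D\le-sE_0+C(s^2+\delta^2)$. Together with (i), this proves the claim.

Let $U$ be the component of $\{E_2>E_D\}$ that contains the origin. By (i) and (iii), $\overline U$ lies in the open hexagon. By (ii), $E_2$ is analytic near $\partial U$. Let $K',K''$ be adjacent vertices with midpoint $k_*$. For $\delta=0$ and $0\le s\le1$,
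\[
E_2(sK')=E_2(sK'')=(s^2-3s+3)E_0,\qquad E_2(sk_*)=\tfrac34(2-s)^2E_0 .
\]
So for small $\delta$, the points $0.9K'$ and $0.9K''$ lie in $U$, while $E_2<E_D$ on the segment $[0.9k_*,k_*]$.

Suppose that $E_2-E_D$ vanishes to order at most two along every line through every point of $\partial U$. A critical point on $\partial U$ then has a definite Hessian and is an isolated point of $\partial U$. The rest of $\partial U$ consists of simple closed curves with nonvanishing curvature. The outer curve bounds a convex set that contains $U$ and lies in the open hexagon. This set contains $0.9k_*$ but not $k_*$, so $E_2=E_D$ somewhere on $[0.9k_*,k_*]$. This is a contradiction. Hence $E_2-E_D$ vanishes to order at least three along some line. It follows that $\mathfrak m(r)\ge cr^{1/3}$, that is, $\gamma\le1/3$.

Finally, as $\delta\to0$ the two Dirac modes converge in $C^1$, up to phases, to $3^{-1/2}\sum_je^{\pm2\pi ij/3}e^{iK_j\cdot x}$. The gradients of these limits at the origin are nonzero multiples of the two eigenvectors $(1,\pm i)^T$ of $\sigma_2$. Take a smooth, even, periodic $b\ge0$ with $b(0)>0$, supported close to $\Lambda$. Then $M_{11}\ne0$, and $B\nabla\Phi_1$, $B\nabla\Phi_2$ are linearly independent near the origin. Hence \eqref{couple} holds.
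\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFL} H. Ammari, X. Fu, B. Li, Accidental threefold Dirac points at the origin of the Brillouin zone and wave-packet dynamics, arXiv:2611.29203.

\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957) 235--249.

\bibitem{B1} G. Bal, P. Cazeaux, D. Massatt, S. Quinn, Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation, arXiv:2602.08073.

\bibitem{B2} G. Bal, P. Cazeaux, D. Massatt, S. Quinn, Effective Hamiltonians and asymptotic band coupling, arXiv:2611.28328.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.

\bibitem{BS} M. Sh. Birman, T. A. Suslina, Operator error estimates in the homogenization problem for nonstationary periodic equations, St. Petersburg Math. J. 20 (2009) 873--928.

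\bibitem{CW} M. Cassier, M. I. Weinstein, High contrast elliptic operators in honeycomb structures, Multiscale Model. Simul. 19 (2021) 1784--1856.

\bibitem{DM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996) 497--540.

\bibitem{DW} A. Drouot, M. I. Weinstein, Edge states and the valley Hall effect, Adv. Math. 368 (2020) 107142.

\bibitem{FW} C. L. Fefferman, M. I. Weinstein, Wave packets in honeycomb structures and two-dimensional Dirac equations, Comm. Math. Phys. 326 (2014) 251--286.

\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{HWZ} J. Hao, R. Wang, R. Zhang, Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\br^2$, arXiv:2610.27659.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

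\bibitem{LWZ} J. P. Lee-Thorp, M. I. Weinstein, Y. Zhu, Elliptic operators with honeycomb symmetry: Dirac points, edge states and applications to photonic graphene, Arch. Ration. Mech. Anal. 232 (2019) 1--63.

\bibitem{LLQZ} W. Li, J. Lin, J. Qiu, H. Zhang, Interface modes in honeycomb topological photonic structures with broken reflection symmetry, arXiv:2405.03238.

\bibitem{Mat} P. Mattila, Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets, Mathematika 34 (1987) 207--228.

\bibitem{MZ} N. G. Meyers, W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, Amer. J. Math. 99 (1977) 1345--1360.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{XZ} P. Xie, Y. Zhu, Wave packet dynamics in slowly modulated photonic graphene, J. Differential Equations 267 (2019) 5775--5808, arXiv:1903.04187.

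\bibitem{ZMZ} C. Zhang, B. Miao, Y. Zhu, Pseudo-magnetic fields and effective dynamics in strained honeycomb structures, arXiv:2511.15152.

\end{thebibliography}
\end{document}
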